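\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\goods}{\mathcal{M}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\EF}[1]{\ensuremath{\mathrm{EF}^{+1}_{-#1}}}
\newcommand{\E}{\mathbb{E}}

\title{Fair Division with Additive Valuations:\\Truthfulness at a Constant Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under binary valuations, maximum Nash welfare (MNW) divides indivisible goods truthfully, fairly, and efficiently. Under general additive valuations these goals conflict, even for randomized rules. We show that, if goods may be left unallocated, the conflict costs only a constant factor.

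For any number of agents with arbitrary additive valuations, we give a polynomial-time rule that is truthful in expectation and ex ante envy-free, always returns an allocation that is envy-free up to adding one good and removing one good, and gives every agent a constant fraction of her fractional MNW utility in expectation. The fraction is $1/e$ if three goods may be removed. The added good is necessary for any such efficiency guarantee.
\end{abstract}

\section{Introduction}

A rule for dividing indivisible goods is usually judged on three counts. It should be \emph{fair}, leaving no agent with much reason to envy another. It should be \emph{efficient}, directing goods to those who value them. And it should be \emph{truthful}, since the first two properties mean little when they refer to false reports.

Under additive valuations, maximum Nash welfare (MNW) does well on the first two counts. An integral MNW allocation is Pareto optimal and envy-free up to one good (EF1)~\cite{CKMP}. A fractional MNW allocation is Pareto optimal and envy-free, and it can be realized by a lottery over allocations that are envy-free up to adding one good and removing one good (\EF{1})~\cite{AFSV}. Neither version is truthful.

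Halpern, Procaccia, Psomas, and Shah~\cite{HPPS} showed that MNW achieves all three goals when every value is $0$ or $1$. Their result cannot be pushed much further in exact form. With two agents and three possible values, no randomized rule is truthful, Pareto optimal, and envy-free up to a bounded number of goods~\cite{BT}.

Approximation has so far been expensive. For $n$ agents with general additive valuations, the truthful rule of Bu and Tao~\cite{BT} bounds envy by $O(\sqrt n)$ goods. It gives each good to each agent with probability $1/n$, so when the agents want disjoint sets of goods, everyone loses a factor of $n$. Both fairness and efficiency thus deteriorate as the population grows. This leads to our question: \emph{can a truthful rule be fair and efficient up to absolute constants, for all additive valuations and any number of agents?}

\subsection{Our Contribution}

It can, if the rule may leave goods unallocated. Theorem~\ref{thm:main} gives a polynomial-time rule that is truthful in expectation, ex ante envy-free, and ex post \EF{1}. These are the envy guarantees of the manipulable MNW lottery. Moreover, \emph{every} agent receives at least $1/(16e)$ of her fractional MNW utility in expectation, and the same amount up to one good in every outcome. The fraction rises to $1/(2e)$ if two goods may be removed from an envied bundle, and to $1/e$ if three may be removed.

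Two features of this statement are unavoidable. No truthful rule guarantees a constant fraction above $1/2$~\cite{CGG}. And no constant fraction is possible if envy must be eliminated by removals alone, even without truthfulness (Theorem~\ref{thm:removal}).

The expected allocations come from the partial allocation mechanism of Cole, Gkatzelis, and Goel~\cite{CGG} and a variant of it. The difficulty is to round them. Each bundle is inspected by $n-1$ other agents, and balancing that many valuations generally causes an error that grows with $n$. For MNW itself, market prices summarize all of these valuations, because all agents spend the same amount. Truthfulness destroys this equality. Our main structural result (Theorem~\ref{thm:chain}) provides a replacement. We raise one agent's budget from zero and record the order in which she acquires her goods and the prices she pays. This single ordered list of costs bounds the envy of all other agents at once.

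\subsection{Related Work}

The closest work is that of Bu and Tao~\cite{BT}. Besides the results above, they give truthful randomized rules that are EF1 for two agents and \EF{1} for three, and one that is EF1 and Pareto optimal for bi-valued utilities. Their rules allocate all goods, and ours do not. In return, we obtain \EF{1} for every $n$ together with constant-factor efficiency.

Cole et al.~\cite{CGG} study divisible goods. They prove that their mechanism is truthful, gives every agent $1/e$ of her MNW utility, and is envy-free under additive valuations. The ex ante properties of our $1/e$ rule are therefore theirs, and our truthfulness proof is their argument. It is also known how to preserve each agent's value for her \emph{own} bundle up to one good when rounding~\cite{BCKM}. Our contribution is the ex post bound on envy.

Deterministic truthful rules that allocate all goods cannot be EF1 for two additive agents~\cite{ABCM}, while the positive results for binary valuations extend to matroid rank functions~\cite{BEF}. Recent work on truthfulness in expectation obtains logarithmic~\cite{BFM} and then constant~\cite{MTW} ex post approximations of the maximin share, a guarantee that concerns neither ex post envy nor efficiency. Halpern, Psomas, and Zhang~\cite{HPZ} study all three goals for random valuations; our guarantees are worst-case.

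The notion \EF{1} is due to Barman and Krishnamurthy~\cite{BK}. Our market lemma uses standard gross-substitutes reasoning, and our rounding uses the floating-variable technique of Beck and Fiala~\cite{BF} and B\'ar\'any and Grinberg~\cite{BG}.

\section{Preliminaries}

There are $n$ agents and a set $\goods$ of $m$ goods. Agent $j$ has an additive valuation $v_j$ with $v_j(g)\ge0$ for each good $g$. We write $[i]=\{1,\dots,i\}$, $x^+=\max\{x,0\}$, and $\ln^+x=(\ln x)^+$. For a bundle $A$, let $\theta_j(A)=\max_{g\notin A}v_j(g)$, where a maximum over the empty set is $0$.

An \emph{allocation} is a tuple $(A_1,\dots,A_n)$ of disjoint bundles, which need not cover $\goods$. A \emph{fractional allocation} is a nonnegative matrix $x$ with $\sum_jx_{jg}\le1$ for each $g$, and $v_k(x_j)=\sum_gx_{jg}v_k(g)$. A distribution over allocations \emph{implements} $x$ if $\Pr[g\in A_j]=x_{jg}$ for all $j$ and $g$.

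\begin{definition}[Envy-freeness and its relaxation]
A fractional allocation $x$ is \emph{envy-free} if $v_k(x_k)\ge v_k(x_j)$ for all $j,k$. An allocation is \EF{r} if for all $j\ne k$ there is a set $D\subseteq A_j$ with $|D|\le r$ and $v_k(A_k)+\theta_k(A_k)\ge v_k(A_j\setminus D)$.
\end{definition}

A \emph{randomized rule} maps reported valuations to a distribution over allocations. A property holds \emph{ex ante} if the implemented fractional allocation has it, and \emph{ex post} if every allocation in the support has it.

\begin{definition}[Truthfulness in expectation]
A rule is \emph{truthful in expectation} if, whatever the others report, each agent maximizes her expected utility by reporting her true valuation.
\end{definition}

This property depends only on the implemented fractional allocations. Our rules first delete the goods that nobody values and the agents who value nothing. Such agents receive nothing, so they neither envy nor are envied. We assume from now on that this has been done.

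\begin{definition}[Market equilibrium]
Given budgets $B_l>0$, an \emph{equilibrium} consists of a fractional allocation $y$ and \emph{multipliers} $\alpha_l>0$, which define prices $p_g=\max_l\alpha_lv_l(g)$. A pair $(l,g)$ is \emph{tight} if $\alpha_lv_l(g)=p_g$. We require that every good be fully allocated, that $y_{lg}>0$ only for tight pairs, and that $\sum_gp_gy_{lg}=B_l$ for every $l$.
\end{definition}

We use the following classical facts~\cite{EG}. Equilibria exist, and their allocations are exactly the maximizers of $\sum_lB_l\ln v_l(y_l)$. The utilities are unique, and hence so are the multipliers $\alpha_l=B_l/v_l(y_l)$ and the prices. There is an equilibrium whose support $\{(l,g):y_{lg}>0\}$ is a forest, and one can be computed in polynomial time~\cite{Orlin}.

When all budgets are $1$, the equilibrium allocations are the \emph{fractional MNW allocations}. Fix one, $y^*$, whose support is a forest, and let $u_j^*=v_j(y_j^*)$. These utilities are Pareto optimal and satisfy $u^*_j\ge v_j(\goods)/n$. Giving every agent $\kappa u_j^*$ therefore approximates Nash welfare, Pareto optimality, and proportionality within the same factor $\kappa$.

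\section{Fractional Setting}\label{sec:frac}

We begin by describing how the market responds to one agent's budget. For $t\in(0,1]$, the \emph{$(j,t)$-market} gives budget $t$ to agent $j$ and budget $1$ to everyone else. Let $\alpha^j_l(t)$ be the multiplier of agent $l$ in this market, and let $a_j(t)=\alpha^j_j(t)$.

\begin{lemma}\label{lem:market}
Let $0<t<t'\le1$, let $l$ be any agent, and let $k\ne j$.
\begin{enumerate}
\item[(a)] $1\le\alpha^j_l(t')/\alpha^j_l(t)\le a_j(t')/a_j(t)\le t'/t$.
\item[(b)] $\alpha^j_k(t')/\alpha^j_k(t)\le(1+t')/(1+t)$.
\item[(c)] $a_k\le\alpha^j_k$ on $(0,1]$.
\item[(d)] For every equilibrium allocation $y'$ of the $(j,t')$-market, the $(j,t)$-market has an equilibrium allocation $y$ with $y_{jg}\le y'_{jg}$ for all $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any two budget vectors $B,B'$, with multipliers $\alpha,\alpha'$ and prices $p,p'$. For $\lambda>0$, let $S=\{l:\alpha'_l\ge\lambda\alpha_l\}$ and $G=\{g:p'_g\ge\lambda p_g\}$. If $l\in S$ buys $g$ under $B$, then $p'_g\ge\alpha'_lv_l(g)\ge\lambda p_g$, so $g\in G$. If $l$ buys $g\in G$ under $B'$, then $\alpha'_lv_l(g)=p'_g\ge\lambda\alpha_lv_l(g)$, so $l\in S$. Summing budgets and prices gives
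\begin{equation}\label{eq:money}
B'(S)\ge p'(G)\ge\lambda p(G)\ge\lambda B(S).
\end{equation}

For (a) and (b), let $B$ and $B'$ be the budgets of the $(j,t)$- and $(j,t')$-markets. No multiplier decreases, since otherwise \eqref{eq:money} with the markets interchanged would contradict $B\le B'$. Let $\lambda=\max_l\alpha'_l/\alpha_l$. The total price rises, so $\lambda>1$. Then \eqref{eq:money} forces $j\in S$ and
\[
\lambda\le\frac{|S|-1+t'}{|S|-1+t}\le\frac{t'}t,
\]
which proves (a). If instead $\lambda=\alpha'_k/\alpha_k$, then $S$ contains both $j$ and $k$, and the first of these inequalities gives (b).

For (c), let $B$ and $B'$ be the budgets of the $(k,t)$- and $(j,t)$-markets, for any $t\in(0,1]$. Let $\lambda=\max_l\alpha'_l/\alpha_l$. If $\lambda>1$, then \eqref{eq:money} forces $k\in S$, because only her budget rises. Hence $\alpha'_k>\alpha_k$. Otherwise $p'\le p$. The total prices are equal, so $p'=p$, and both multipliers of $k$ equal $\min_{g:v_k(g)>0}p_g/v_k(g)$.

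For (d), return to the $(j,t)$- and $(j,t')$-markets, with $\lambda=\max_l\alpha'_l/\alpha_l>1$. Now $\alpha'=\lambda\alpha$ on $S$ and $p'=\lambda p$ on $G$, so the two markets have the same tight pairs in $S\times G$. Take any equilibrium allocation $y$ at budget $t$. For $(l,g)\in S\times G$, regard $p_g(y_{lg}-y'_{lg})$ as a flow from $l$ to $g$, reversing the arc if this amount is negative. Canceling a directed cycle moves entries of $y$ toward those of $y'$, and preserves each agent's spending and each good's total allocation. So $y$ remains an equilibrium, and we may assume that the flow is acyclic.

The net outflow of an agent $l\in S\setminus\{j\}$ is at least $1-1/\lambda>0$. The net outflow of a good $g\in G$ is $p_g(1-\sum_{l\in S}y_{lg})\ge0$. If an arc left $j$, following arcs would lead to another vertex with positive inflow and no outflow, which is impossible. Thus $y_{jg}\le y'_{jg}$ on $G$. Outside $G$ we have $y_{jg}=0$, because $j\in S$.
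\end{proof}

By (a), all multipliers are continuous and nondecreasing in $t$. The same holds for the ratios $a_j/\alpha^j_l$ and for agent $j$'s utility $t/a_j(t)$.

We can now define the fractional rule. Let $W_j(t)$ be the maximum of $t\ln v_j(y_j)+\sum_{l\ne j}\ln v_l(y_l)$ over fractional allocations, with the first term omitted when $t=0$.

\begin{definition}[The rule $\PA^\beta$]
Fix $\beta\in(0,1]$. For each agent $j$, choose an equilibrium allocation $y^j$ of the $(j,\beta)$-market in which her bundle $z_j=y^j_j$ satisfies $z_j\le y_j^*$. Give her $x_j=f_jz_j$, where
\[
f_j=\exp\Bigl(\tfrac1\beta\Bigl(\sum_{l\ne j}\ln v_l(y^j_l)-W_j(0)\Bigr)\Bigr)\le1.
\]
\end{definition}

The choice is possible by Lemma~\ref{lem:market}(d), and $x\le y^*$ is a fractional allocation. The rule $\PA^1$ is the mechanism of~\cite{CGG}.

For a positive function $\varphi$ on $(0,\beta]$, let
\[
\Phi(\varphi)=\frac\beta e\exp\Bigl(-\frac1\beta\int_0^\beta\ln\varphi(t)\,dt\Bigr).
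\]
This quantity decreases as $\varphi$ increases. Define $\bar a_j=a_j(\beta)/(1+\beta)$, and define agent $j$'s \emph{target} to be $T_j=\Phi(\max\{a_j,\bar a_j\})$.

\begin{theorem}\label{thm:frac}
Every implementation of $\PA^\beta$ is truthful in expectation. For each agent $j$,
\[
v_j(x_j)=\Phi(a_j)\ge T_j\ge\beta u_j^*/e.
\]
\end{theorem}

\begin{proof}
If agent $j$'s report leads the rule to choose the allocation $y$ for her, her true utility is
\[
\exp\Bigl(\tfrac1\beta\Bigl(\beta\ln v_j(y_j)+\sum_{l\ne j}\ln v_l(y_l)-W_j(0)\Bigr)\Bigr).
\]
Her report does not affect $W_j(0)$, and a truthful report maximizes the remaining terms. This proves truthfulness and shows that $\ln v_j(x_j)=(W_j(\beta)-W_j(0))/\beta$.

Let $u(t)=t/a_j(t)$. Using the optimum for one budget in the objective for the other shows that $W_j(t')-W_j(t)$ lies between $(t'-t)\ln u(t)$ and $(t'-t)\ln u(t')$. Hence $W_j'=\ln u$. Moreover, $W_j$ is continuous at $0$, because
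\[
(n-1)\ln(1-t)+t\ln\bigl(t\,v_j(\goods)\bigr)\le W_j(t)-W_j(0)\le t\ln v_j(\goods).
\]
The lower bound comes from giving $j$ a fraction $t$ of every good. Therefore
\begin{equation}\label{eq:W}
W_j(t)-W_j(0)=t\ln t-t-\int_0^t\ln a_j(t')\,dt',
\end{equation}
and $v_j(x_j)=\Phi(a_j)$. The inequalities follow from $a_j\le\max\{a_j,\bar a_j\}\le a_j(1)=1/u^*_j$.
\end{proof}

The next theorem is what makes rounding possible. In it, the order and the costs do not depend on the envious agent $k$.

\begin{theorem}\label{thm:chain}
For each agent $j$, the goods in the support of $x_j$ can be numbered $1,\dots,d$ and given costs $0\le c_g\le(1+\beta)v_j(g)$ with the following properties.
\begin{enumerate}
\item[(a)] For every $k\ne j$, there are $h_1\ge\dots\ge h_d>0$ with $h_1\le(1+\beta)h_d$ such that
\[
v_k(g)\le h_gc_g\ \text{ for all }g\in[d],\qquad\text{and}\qquad\sum_{g=1}^dx_{jg}h_gc_g\le T_k.
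\]
\item[(b)] If $\beta\le1/8$, then the weights $w_g=\frac12\bigl(v_j(g)+\min\{v_j(g),c_g\}\bigr)$ satisfy $\sum_gx_{jg}w_g\ge T_j$.
\end{enumerate}
In particular, $v_k(x_j)\le T_k\le v_k(x_k)$ for $k\ne j$, so $x$ is envy-free.
\end{theorem}

\begin{proof}
Write $a=a_j$, $\bar a=\bar a_j$, and $u(t)=t/a(t)$. Extend monotone functions to $t=0$ by their limits.

\paragraph{The order and the costs.}
For $g$ in the support of $z_j$, let $\tau_g\le\beta$ be the infimum of the budgets $t$ for which $(j,g)$ is tight in the $(j,t)$-market. The ratios $a/\alpha^j_l$ are nondecreasing, so the pair is tight at all larger budgets. Number the goods by nondecreasing $\tau_g$. In this order, divide $(0,u(\beta)]$ into consecutive left-open intervals $I_g$ of lengths $z_{jg}v_j(g)$. For $s\in(0,u(\beta)]$, let $t(s)=\inf\{t\in(0,\beta]:u(t)\ge s\}$.

By Lemma~\ref{lem:market}(d), for each $t\le\beta$ the bundle $z_j$ contains an equilibrium bundle for budget $t$. That bundle has value $u(t)$ and uses only goods with $\tau_g\le t$. The intervals of the goods with $\tau_g\le t$ therefore cover $(0,u(t)]$. It follows that
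\begin{equation}\label{eq:early}
\tau_g\le t(s)\qquad\text{for all }s\in I_g.
\end{equation}
Define
\[
c_g=\frac{v_j(g)}{|I_g|}\int_{I_g}\frac{a(t(s))}{\bar a}\,ds.
\]
Since $a(t(s))\le a(\beta)=(1+\beta)\bar a$, we have $c_g\le(1+\beta)v_j(g)$.

Both parts rely on one calculation. Let $\varphi$ be positive, continuous, and nondecreasing on $(0,\beta]$. For $\varphi(0)<q<\varphi(\beta)$, let $t_q$ be the largest $t$ with $\varphi(t)=q$. Then $\varphi(t(s))\le q$ if and only if $s\le u(t_q)$. Integrating over level sets, for $0<R\le\varphi(\beta)$ we obtain
\begin{align}
\int_0^{u(\beta)}\bigl(R-\varphi(t(s))\bigr)^+ds&=\int_{\varphi(0)<q<R}u(t_q)\,dq=\int_{\varphi(0)<q<R}\frac{t_q}q\cdot\frac{\varphi(t_q)}{a(t_q)}\,dq,\label{eq:layer1}\\
\int_0^\beta\ln^+\frac R{\varphi(t)}\,dt&=\int_{\varphi(0)<q<R}\frac{t_q}q\,dq.\label{eq:layer2}
\end{align}

\paragraph{Part (a).}
Let $b=\alpha^j_k$ and $\rho=a/b$. Whenever $(j,g)$ is tight at budget $t$, we have $v_k(g)\le\rho(t)v_j(g)$. By \eqref{eq:early} and continuity, this inequality holds at $t(s)$ for all $s\in I_g$.

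Let $h_g$ be the average of $\bar a/b(t(s))$ over $I_g$, weighted by $a(t(s))$. If the total weight is zero, use the unweighted average. In either case,
\[
h_gc_g=\frac{v_j(g)}{|I_g|}\int_{I_g}\rho(t(s))\,ds\ge v_k(g).
\]
The function $\bar a/b(t(s))$ is nonincreasing in $s$, and it varies by a factor of at most $1+\beta$ by Lemma~\ref{lem:market}(b). The sequence $h$ inherits both properties.

Let $\Delta=\frac1\beta\int_0^\beta\ln(\rho(\beta)/\rho(t))\,dt$. Apply \eqref{eq:layer1} and \eqref{eq:layer2} with $\varphi=\rho$ and $R=\rho(\beta)$. Since $\rho/a\ge1/b(\beta)$ and $\beta/b(\beta)=\rho(\beta)u(\beta)$, we get
\[
\sum_gz_{jg}h_gc_g=\int_0^{u(\beta)}\rho(t(s))\,ds\le\rho(\beta)u(\beta)(1-\Delta)\le\rho(\beta)u(\beta)e^{-\Delta}.
\]
By Theorem~\ref{thm:frac}, $f_j=\Phi(a)/u(\beta)$. Hence
\[
\sum_gx_{jg}h_gc_g\le\Phi(a)\exp\Bigl(\frac1\beta\int_0^\beta\ln\rho(t)\,dt\Bigr)=\Phi(b).
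\]
Finally, Lemma~\ref{lem:market}(b,c) gives $b(t)\ge a_k(t)$ and $b(t)\ge b(\beta)/(1+\beta)\ge\bar a_k$. Thus $\Phi(b)\le T_k$.

\paragraph{Part (b).}
Let $J=\frac1\beta\int_0^\beta\ln^+(\bar a/a(t))\,dt$, so that $T_j=\Phi(a)e^{-J}$. Put $\sigma=(1+\beta)J$. By convexity, and by \eqref{eq:layer1} and \eqref{eq:layer2} with $\varphi=a$ and $R=\bar a$,
\[
\sum_gz_{jg}\bigl(v_j(g)-c_g\bigr)^+\le\int_0^{u(\beta)}\Bigl(1-\frac{a(t(s))}{\bar a}\Bigr)^+ds=\frac{\beta J}{\bar a}=\sigma u(\beta).
\]
The integral is at most $u(\beta)$, so $\sigma\le1$. As $w_g=v_j(g)-\frac12(v_j(g)-c_g)^+$, we conclude that
\[
\sum_gx_{jg}w_g\ge\Phi(a)(1-\sigma/2)\ge\Phi(a)e^{-8\sigma/9}\ge T_j.
\]
The middle inequality holds at $\sigma=0$ and $\sigma=1$, and in between by convexity.
\end{proof}

\section{Randomized Setting}\label{sec:rand}

We now turn these fractional allocations into lotteries and prove the main result.

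\begin{theorem}\label{thm:main}
Let $(r,\kappa)$ be one of $\bigl(1,\frac1{16e}\bigr)$, $\bigl(2,\frac1{2e}\bigr)$, and $\bigl(3,\frac1e\bigr)$. For any number of agents with additive valuations, there is a polynomial-time randomized rule that is truthful in expectation, ex ante envy-free, and ex post \EF{r}, and under which every agent $j$ satisfies
\[
\E[v_j(A_j)]\ge\kappa u^*_j\qquad\text{and, in every outcome,}\qquad v_j(A_j)+\theta_j(A_j)\ge\kappa u^*_j.
\]
\end{theorem}

We first observe that the agents' lotteries can be designed separately.

\begin{lemma}\label{lem:glue}
For each agent $j$, let $P_j$ be a distribution over bundles that contains each good $g$ with probability $\pi_{jg}\le y^*_{jg}$. There is a distribution over allocations in which each $A_j$ has distribution $P_j$.
\end{lemma}

\begin{proof}
Root each tree of the support of $y^*$ at an agent, draw her bundle, and proceed downward. Suppose $A_j$ has been drawn with distribution $P_j$, and let $g$ be a child of $j$. If $g\notin A_j$, give $g$ to at most one of its children, choosing $l$ with probability $\pi_{lg}/(1-\pi_{jg})$. These probabilities sum to at most $1$, and overall $l$ receives $g$ with probability $\pi_{lg}$. Draw $A_l$ from $P_l$ conditioned on whether she received $g$. Then $A_l$ has distribution $P_l$, and no good is given out twice.
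\end{proof}

Now fix an agent $j$, with the order and costs of Theorem~\ref{thm:chain}. Let $\xi\in[0,1]^d$ be the marginals to be implemented, and let $w$ be any weights with $0\le w_g\le v_j(g)$. The first step rounds all but two goods.

\begin{lemma}\label{lem:sweep}
There is a random vector $\zeta\in[0,1]^d$ with mean $\xi$ that always has at most two fractional coordinates and satisfies $c\cdot\zeta=c\cdot\xi$ and $w\cdot\zeta=w\cdot\xi$. Moreover, in every outcome and for each $i<d$, there is a set $D_i\subseteq[i]$ with $|D_i|\le2$ such that $\zeta$ is integral on $[i]\setminus D_i$ and
\[
\sum_{g\in[i]\setminus D_i}c_g\zeta_g\le\sum_{g\le i}c_g\xi_g.
\]
\end{lemma}

\begin{proof}
Start from $\xi$ and perform steps $i=1,\dots,d$. If three of the first $i$ coordinates are fractional, choose a nonzero direction that is supported on them and orthogonal to $c$ and $w$. Move forward or backward until one of them becomes integral, with probabilities that preserve the mean.

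Let $D_i$ be the set of fractional coordinates in $[i]$ after step $i$. By induction, $|D_i|\le2$. At that time only the first $i$ coordinates have moved, so their total cost is unchanged. Integral coordinates never move again, which gives the inequality.
\end{proof}

The second step rounds the remaining goods $g,g'$. If there are fewer than two, add fictitious goods with all parameters zero. Let $A$ contain every good whose coordinate is $1$, together with
\begin{itemize}
\item only $g$, with probability $\min\{\zeta_g,1-\zeta_{g'}\}$;
\item only $g'$, with probability $\min\{\zeta_{g'},1-\zeta_g\}$;
\item neither, with probability $(1-\zeta_g-\zeta_{g'})^+$;
\item both, with probability $(\zeta_g+\zeta_{g'}-1)^+$.
\end{itemize}
At most three of these outcomes have positive probability, and we ignore the others. The resulting distribution $P_j$ of $A$ has marginals $\xi$.

We measure the rounding error in two ways. Say that $A$ has \emph{loss} at most $\ell$ if
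\[
\sum_{g\in A}w_g\ge w\cdot\xi-\ell\,\theta_j(A).
\]
Say that $A$ has \emph{excess} at most $\varepsilon$ if some $\gamma\in[0,1]^A$ with $\sum_g\gamma_g\le\varepsilon$ satisfies
\[
\sum_{g\in A}(1-\gamma_g)c_g\le c\cdot\xi.
\]

\begin{lemma}\label{lem:last}
An outcome that has probability $\pi$ given $\zeta$ has loss and excess at most $1-\pi$.
\end{lemma}

\begin{proof}
Recall that $\zeta$ has the same total cost and weight as $\xi$. If neither good is included, the excess is $0$ and the loss is at most $\zeta_g+\zeta_{g'}$. If both are included, the loss is $0$ and the excess is at most $2-\zeta_g-\zeta_{g'}$. If only $g$ is included, the loss is at most $\zeta_{g'}$ and the excess is at most $1-\zeta_g$. Each bound is at most $1-\pi$.
\end{proof}

The excess of a bundle controls its value to every other agent.

\begin{lemma}\label{lem:envy}
Let $A$ be an outcome with excess at most $\varepsilon$. Let $k\ne j$, and take $h$ from Theorem~\ref{thm:chain}(a). There is $\eta\in[0,1]^A$ with $\sum_g\eta_g\le\varepsilon+2\ln(1+\beta)$ and
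\[
\sum_{g\in A}(1-\eta_g)v_k(g)\le\sum_{g=1}^d\xi_gh_gc_g.
\]
\end{lemma}

\begin{proof}
For $i<d$, let $\gamma^i$ be the indicator vector of $A\cap D_i$. Let $\gamma^d$ witness the bound on the excess. For every $i$ we then have $\sum_{g\in A\cap[i]}(1-\gamma^i_g)c_g\le\sum_{g\le i}\xi_gc_g$.

Put $h_{d+1}=0$ and $\mu_i=h_i-h_{i+1}\ge0$, and define $\eta_g=\frac1{h_g}\sum_{i\ge g}\mu_i\gamma^i_g\in[0,1]$. Since $v_k(g)\le h_gc_g$,
\[
\sum_{g\in A}(1-\eta_g)v_k(g)\le\sum_i\mu_i\sum_{g\in A\cap[i]}(1-\gamma^i_g)c_g\le\sum_i\mu_i\sum_{g\le i}\xi_gc_g=\sum_g\xi_gh_gc_g.
\]
Since $h_g\ge h_i$ for $g\le i$,
\[
\sum_g\eta_g\le\varepsilon+2\sum_{i<d}\Bigl(1-\frac{h_{i+1}}{h_i}\Bigr)\le\varepsilon+2\ln\frac{h_1}{h_d}\le\varepsilon+2\ln(1+\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r=3$ we implement $\PA^1$, and for $r=2$ we implement $\PA^{1/2}$. For $r=1$ we implement $\PA^{1/8}$ with all probabilities halved. The ex ante claims follow from Theorems~\ref{thm:frac} and~\ref{thm:chain}.

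\paragraph{Removing two or three goods.}
For each agent $j$, take $\xi=x_j$ and $w=v_j$, and combine the distributions $P_j$ by Lemma~\ref{lem:glue}. Every loss is at most $1$, so every agent $k$ has $v_k(A_k)+\theta_k(A_k)\ge T_k\ge\kappa u^*_k$.

Every excess is also at most $1$. For $j\ne k$, Lemma~\ref{lem:envy} and Theorem~\ref{thm:chain}(a) give
\[
v_k(A_j)\le T_k+\sum_{g\in A_j}\eta_gv_k(g),\qquad\sum_g\eta_g\le1+2\ln(1+\beta).
\]
The last bound is below $2.39$ for $\beta=1$ and below $1.82$ for $\beta=1/2$. As each $\eta_g\le1$, removing agent $k$'s $r$ favorite goods from $A_j$ leaves value at most $T_k$. This proves \EF{r}.

\paragraph{Removing one good.}
Let $\beta=1/8$, so that $2\ln(1+\beta)<0.24$. For each agent $j$, take $\xi=x_j/2$ and the weights of Theorem~\ref{thm:chain}(b). We will prevent one agent's large loss from coinciding with another's large excess. Call an outcome \emph{high} if its loss is at most $3/4$, and \emph{low} if its excess is at most $3/4$.

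We claim that every outcome is high or low. This is clear if neither or both of the last two goods are included. Suppose that only $g$ is included and that the outcome is neither high nor low. By the proof of Lemma~\ref{lem:last}, $\zeta_{g'}>3/4$ and $\zeta_g<1/4$. As the outcome is not high, we also have
\[
\zeta_{g'}w_{g'}-(1-\zeta_g)w_g>\tfrac34\theta_j(A)\ge\tfrac34v_j(g').
\]
This gives $w_{g'}>\frac34v_j(g')$, and hence $c_{g'}>\frac12v_j(g')$. Since $w_{g'}\le v_j(g')$, it also gives $w_g<\frac13v_j(g')$, and hence $c_g\le\frac98v_j(g)\le\frac94w_g<\frac34v_j(g')$. Therefore $\frac14c_g<\zeta_{g'}c_{g'}$. Taking $\gamma_g=3/4$ shows that the outcome is low, a contradiction.

By Lemma~\ref{lem:last}, an outcome with conditional probability at least $1/4$ is both high and low. Given $\zeta$, at most two outcomes have smaller probability. So the events ``not high'' and ``not low'' each have probability at most $1/2$, and by the claim they are disjoint. We can therefore write $P_j=\frac12P_j^++\frac12P_j^-$, where $P^+_j$ is supported on high outcomes and $P^-_j$ on low outcomes. Both have marginals at most $2\xi=x_j\le y^*_j$.

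The rule tosses one fair coin for all agents. It applies Lemma~\ref{lem:glue} to the distributions $P^+_j$ on heads and to the distributions $P^-_j$ on tails. This implements $x/2$.

Fix an outcome. If $A_k$ has loss at most $\ell$ and $\theta=\theta_k(A_k)$, then Theorem~\ref{thm:chain}(b) gives $v_k(A_k)\ge T_k/2-\ell\theta$. Taking $\ell=1$ proves the ex post utility guarantee. Now let $j\ne k$, let $A_j$ have excess at most $\varepsilon$, and put $\Theta=\max_{g\in A_j}v_k(g)\le\theta$. Lemma~\ref{lem:envy} gives $v_k(A_j)\le T_k/2+(\varepsilon+\frac14)\Theta$. We may take $(\ell,\varepsilon)=(\frac34,1)$ on heads and $(\ell,\varepsilon)=(1,\frac34)$ on tails. In both cases,
\[
v_k(A_j)-v_k(A_k)\le\ell\theta+\bigl(\varepsilon+\tfrac14\bigr)\Theta\le\theta+\Theta.
\]
This is \EF{1}.

\paragraph{Polynomial-time computability.}
Assume rational valuations. Given the equilibrium prices, $y^j$ is found by linear programming. The factor $f_j$ is rational because $1/\beta$ is an integer.

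For a fixed support forest, the prices, multipliers, and spending in the $(j,t)$-market are affine in $t$, with coefficients of polynomial bit length. The forest supports an equilibrium on an interval given by linear inequalities. On this interval, the conditions ``$(j,g)$ is tight'' and ``$t\ge s\,a_j(t)$'' are linear as well. Hence $\tau_g$, and $t(s)$ at the endpoints of each $I_g$, are rationals of polynomial bit length. Both conditions are monotone in $t$, so binary search and rational reconstruction find these numbers exactly.

Equations \eqref{eq:W}, \eqref{eq:layer1}, and \eqref{eq:layer2}, with $\varphi=a_j$ and $R=a_j(t)$, give
\[
\int_0^{u(t)}a_j(t(s))\,ds=t\ln u(t)-W_j(t)+W_j(0)=W_j(0)+\sum_{l\ne j}\ln\alpha^j_l(t).
\]
If $t(s)>0$, then $s=u(t(s))$. If $t(s)=0$ for some $s>0$, then $a_j(0)=0$ and the integral up to $s$ vanishes. Each $c_g$ is therefore a known rational multiple of the logarithm of a known rational. We can compute rational costs $\hat c_g$ with
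\[
c_g\le\hat c_g\le\min\Bigl\{\bigl(1+\tfrac1{100m}\bigr)c_g,\ (1+\beta)v_j(g)\Bigr\}
\]
and use them throughout the rounding. This can only increase the weights in Theorem~\ref{thm:chain}(b). It increases the right-hand side in Lemma~\ref{lem:envy} by a factor of at most $1+\frac1{100m}$. Dividing each $1-\eta_g$ by this factor restores the original bound and adds at most $0.01$ to $\sum_g\eta_g$, which all three cases allow.

Finally, we maintain the distribution in Lemma~\ref{lem:sweep} explicitly. After each step, Carath\'eodory's theorem lets us shrink its support to at most $d+1$ of the current vectors without changing the mean. All distributions passed to Lemma~\ref{lem:glue} then have polynomial support, so the required conditional probabilities can be computed.
\end{proof}

\section{Discussion}

For arbitrary additive valuations, the envy guarantees of the MNW lottery can be obtained truthfully while every agent keeps a constant fraction of her utility. Our rules give a good only to an agent who holds part of it in $y^*$. Thus no reallocation of the distributed goods is a Pareto improvement, and all inefficiency comes from withholding goods.

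The withholding is substantial: even the $1/e$ rule only guarantees that each valued good is allocated with probability at least $1/e$. We do not settle whether a truthful rule can allocate \emph{all} goods and be ex post EF1, or envy-free up to a constant number of goods, for every $n$. Theorem~\ref{thm:removal} in the appendix shows that EF1 is incompatible with our agent-by-agent efficiency guarantee. It leaves open whether a truthful EF1 rule can approximate the Nash \emph{product} of expected utilities, in the sense of their geometric mean, within a constant. We also do not know whether \EF{1} can be combined with the fraction $1/e$.

\appendix
\section*{Appendix}

\section{Example Illustrating $\PA^1$}

\begin{example}
Take two agents and two goods, with $v_1=(1,1)$ and $v_2=(1,0)$. The MNW allocation gives the second good to agent $1$ and the first to agent $2$.

In the $(1,t)$-market, agent $1$ buys only the second good, so $a_1(t)=t$ and $\Phi(a_1)=1$. In the $(2,t)$-market, both goods cost $(1+t)/2$, so $a_2(t)=\alpha^2_1(t)=(1+t)/2$ and $\Phi(a_2)=1/2$. Thus agent $1$ always receives the second good, and agent $2$ receives the first with probability $1/2$. Agent $1$'s target is $T_1=e^{-1/2}$. It lies between her value $1/2$ for agent $2$'s lottery and her own utility $1$, as Theorem~\ref{thm:chain} requires.
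\end{example}

\section{The Added Good Is Necessary}

\begin{theorem}\label{thm:removal}
Fix $\delta,\kappa>0$ and an integer $r\ge0$. There is an instance in which no distribution over allocations has both of the following properties:
\begin{enumerate}
\item $\E[v_j(A_j)]\ge\kappa u^*_j$ for every agent $j$;
\item in every outcome and for all $j\ne k$, some $D\subseteq A_j$ with $|D|\le r$ satisfies $v_k(A_k)\ge\delta\,v_k(A_j\setminus D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $n\ge3$ agents, $q$ small goods that everyone values at $1$, and one large good. Agent $1$ values the large good at $0$, and the others value it at $(n-1)q$. With unit budgets, there is an equilibrium in which each small good costs $1/q$, the large good costs $n-1$, and agent $1$ buys all the small goods. Hence $u^*_1=q$.

Suppose that agent $1$ receives $s$ small goods in some outcome. At least $n-2$ other agents lack the large good. By the second property, each of them has at least $\delta(s-r)$ small goods. Therefore $s\le r+q/(\delta(n-2))$. For large $n$ and $q$ this is less than $\kappa q$, contradicting the first property.
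\end{proof}

\end{document}
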